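\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\B{\mathcal{B}}
\def\W{\mathcal{W}}
\def\one{\mathbf{1}}

\title{A Hoeffding comparison for confidence bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoeffding (1956) showed that a count of independent events is most likely to stray from its mean when the events are equally probable. The analogous statement for the whole empirical distribution function would make i.i.d.\ critical values valid for non-identically distributed data, but it has been available only asymptotically or up to a constant factor. We prove the exact finite-sample comparison. Below a universal significance level, the i.i.d.\ sample is least favorable for a confidence band if and only if no single observation can force the band to fail. For bands that leave room for $k$ observations at each end, the admissible level rises to $1/2$ as $k$ grows, uniformly in the sample size and the shape of the band, and $1/2$ is best possible. For the Kolmogorov--Smirnov statistics we give an explicit range of exact stochastic domination. Every other band can be recentered to keep its nominal coverage. The main tool is a discrete analog of Ehrhard's inequality.
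\end{abstract}

\section{Introduction}

A survey takes one measurement at each of a hundred different sites. May the analyst use the ordinary Kolmogorov--Smirnov (KS) table to draw a confidence band for the pooled distribution? The measurements $X_1,\dots,X_n$ are independent, but each has its own distribution function $F_i$, while the table was computed for identically distributed data. Still, the empirical distribution function $\hat F$ is unbiased for the average $\bar F=n^{-1}\sum_iF_i$, and heterogeneity only lowers its variance. One would therefore expect the table to err on the safe side.

At a single point $t$ this is a theorem of Hoeffding (1956): an interval with integer endpoints containing $n\bar F(t)$ is least likely to cover $n\hat F(t)$ when the $F_i(t)$ are equal. For all $t$ at once, the KS test has long been known to be conservative in the limit (Sen, Bhattacharyya and Suh, 1973; Shorack and Wellner, 1986, Chapter~25). The best finite-sample result we know of is a convex ordering due to Bretagnolle (1981). Passing from that ordering to tail probabilities costs a factor $e$: together with the inequality of Massart (1990), extended by Reeve (2024), it gives
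\begin{equation}\label{eq:bret}
\P\Big(\sup_t\,(\hat F(t)-\bar F(t))>\varepsilon\Big)\le e\cdot e^{-2n\varepsilon^2}.
\end{equation}
This is the bound used in current work on heterogeneous data (P\'erier et al., 2026). An exact comparison cannot hold for every band, since Barber and Samworth (2025) show that heterogeneity can inflate the level of Simes' test.

In this work we show when the comparison is exact, with no factor and no remainder. The comparison is related to the idea behind the frequentist local false discovery rate of Xiang, Soloff and Fithian (2025): once the label of an observation is treated as random, a fixed heterogeneous population becomes a mixture model with marginal law $\bar F$. They use this to interpret individual discoveries, and do not study confidence bands. We randomize labels two at a time, which leads from any heterogeneous sample to the i.i.d.\ one. As in their analysis of the boundary rejection, we hold the other observations fixed and ask where the free ones are pivotal. Each step then changes the coverage by a quadratic form, and the difficulty is to determine its sign.

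Section~\ref{sec:results} states the results. Section~\ref{sec:labels} reduces them to the sign of the quadratic form, and Section~\ref{sec:ehrhard} proves a discrete Ehrhard inequality that determines the sign under a slack condition. Section~\ref{sec:slack} verifies that condition. Section~\ref{sec:apps} gives two applications, and Section~\ref{sec:disc} concludes. Technical proofs and counterexamples are in Appendix~\ref{app}.

\section{When is the i.i.d.\ sample least favorable?}\label{sec:results}

\subsection{Review of distribution-free bands}

Throughout, $n\ge2$. Call $U_1,\dots,U_n$ a \emph{balanced sample} if they are independent and their average law is Uniform$(0,1)$. We write $\P_0$ for the i.i.d.\ uniform case, and $N(t)=\#\{i:U_i\le t\}$.

Every independent sample reduces to a balanced one. With independent uniforms $V_i$, put
\[
U_i=\bar F(X_i-)+V_i\{\bar F(X_i)-\bar F(X_i-)\}.
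\]
For a uniformly random label $I$ we have $X_I\sim\bar F$, so $U_I$ is uniform and the $U_i$ are balanced. Moreover $X_i=\bar F^{-1}(U_i)$ almost surely, and hence $n\hat F=N\circ\bar F$.

A \emph{band} is a pair of nondecreasing sequences $(a_j)$, $(b_j)$ in $[0,1]$, identified with the event
\[
\B=\{a_j\le U_{(j)}\le b_j\text{ for }j=1,\dots,n\}.
\]
On $\B$ we have $\bar F(X_{(j)})\ge a_j$ and $\bar F(X_{(j)}-)\le b_j$ for every $j$. We use three terms.
\begin{itemize}
\item The \emph{level} of the band is $\alpha^-+\alpha^+$, where $\alpha^-=\P_0(U_{(j)}<a_j\text{ for some }j)$ and $\alpha^+=\P_0(U_{(j)}>b_j\text{ for some }j)$.
\item The band is \emph{conservative} if $\P(\B)\ge\P_0(\B)$ for every balanced sample.
\item The band has \emph{margin} $k$ if $a_j=0$ and $b_{n+1-j}=1$ for all $j\le k$, and also $a_n\le1-k/n$ and $b_1\ge k/n$.
\end{itemize}
Geometrically, a band with margin $k$ contains a square of side $k/n$ at each end of the diagonal. Every band has margin $0$.

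\subsection{Three comparison theorems}

\noindent\textbf{Comparison 1: Bands of arbitrary shape.} Let $\alpha_k$ be the supremum of the numbers $\alpha$ such that, for every $n$, every band with margin $k$ and level at most $\alpha$ is conservative.

\begin{thm}\label{thm:general}
We have $0=\alpha_0<\alpha_1\le\alpha_2\le\cdots$, and for an absolute constant $C$ and all $k\ge1$,
\[
\tfrac12-Ck^{-1/6}\;\le\;\alpha_k\;\le\;\P(\textnormal{Poisson}(k)>k)\;<\;\tfrac12 .
\]
A band of level less than $\min(\alpha_1,1/4)$ is conservative if and only if $a_1=0$ and $b_n=1$.
\end{thm}

At small levels, then, the only obstruction is a rejection that one extreme observation can force by itself. Simes' test and the Berk--Jones test have this feature, and they lose it when the outer constraints on the extreme order statistics are dropped.

\medskip\noindent\textbf{Comparison 2: Kolmogorov--Smirnov statistics.} Let $Z^\pm=n\sup_t\{\pm(\hat F(t)-\bar F(t))\}$ and $Z=\max(Z^+,Z^-)$.

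\begin{thm}\label{thm:ks}
For any independent real random variables $X_1,\dots,X_n$,
\begin{align*}
\P(Z^\pm>x)&\le\P_0(Z^+>x) &&\text{for all }x\ge0.89\sqrt{n-2}+2,\\
\P(Z>x)&\le\P_0(Z>x) &&\text{for all }x\ge1.08\sqrt{n-2}+2 .
\end{align*}
\end{thm}

For $n=100$ the two thresholds are about $10.8$ and $12.7$, and the exact $5\%$ critical values are about $12.1$ and $13.4$. So the analyst of Section~1 may use the table. The KS band $a_j=(j-x)_+/n$, $b_j=\min\{1,(j-1+x)/n\}$ has margin $\lfloor x\rfloor$ when $x\le n$. Theorem~\ref{thm:general} therefore adds that the one-sided test is conservative at any fixed level below $1/2$ once $n$ is large enough.

\medskip\noindent\textbf{Comparison 3: Recentered bands.} A band that is not covered by these results can be moved so that it keeps its nominal coverage.

\begin{thm}\label{thm:recenter}
Let $\P_0(\B)=1-\alpha>0$ and $T(t)=\E_0[N(t)/n\mid\B]$. For every balanced sample,
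\[
\P\big(T(a_j)\le U_{(j)}\le T(b_j)\textnormal{ for all }j\big)\ge1-\alpha .
\]
Moreover, $|T(t)-t|\le\sqrt{\alpha/(1-\alpha)}\,\sqrt{t(1-t)/n}$ for all $t$.
\end{thm}

\subsection{Limitations}

We do not determine the individual constants $\alpha_k$ for $k\ge1$, and the lower bound on $\alpha_1$ that our proof yields is too small to use in practice. Theorem~\ref{thm:ks} reaches the $5\%$ level only when $n$ is at least roughly $40$ for the one-sided test and $55$ for the two-sided test. For smaller samples at that level, our exact guarantee is for the recentered band.

Some threshold of order $\sqrt n$ is unavoidable in the one-sided statement. Section~\ref{app:counter} shows that the one-sided test is not conservative at fixed levels between $(\sqrt5-1)/2$ and $1$ when $n$ is large and even.

\section{Randomizing labels, two at a time}\label{sec:labels}

Cut $[0,1]$ at the points $a_j,b_j$ into cells $1,\dots,d$, with positive lengths $p=(p_1,\dots,p_d)$. A balanced sample determines an \emph{array} $w=(w_1,\dots,w_n)$ of probability vectors on the cells, with average $p$. Conversely, every such array comes from a balanced sample with piecewise constant densities. Let $Y$ be the vector of cell counts, and let $\delta_s$ be the $s$th unit vector. Up to null sets, $\B$ is the event that
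\begin{equation}\label{eq:counts}
N(a_j)\le j-1\quad\text{and}\quad N(b_j)\ge j\qquad\text{for all }j.
\end{equation}
Thus $\B=\{Y\in K\}$, where $K$ is defined by bounds on partial sums.

For a symmetric matrix $H$, write $H(u,v)=u^\top Hv$. We call $H$ \emph{conditionally negative} if $H(v,v)\le0$ whenever $\langle v,\one\rangle=0$.

Fix a real function $f$ of the counts, and put $\Lambda(w)=\E f(Y)$ and $\Lambda_0=\Lambda(p,\dots,p)$. The \emph{kernel} of the pair $i\ne j$ is the matrix
\[
H_{st}=\E f(Y'+\delta_s+\delta_t),
\]
where $Y'$ counts the observations other than $i$ and $j$.

\begin{lemma}\label{lem:avg}
Let $\theta\in[-\infty,\Lambda_0)$. Suppose that every array with average $p$ and $\Lambda(w)\ge\theta$ has all its kernels conditionally negative. Then $\Lambda(w)\ge\Lambda_0$ for every array with average $p$.
\end{lemma}

\begin{proof}
Let observations $i$ and $j$ each draw a label independently and uniformly from $\{i,j\}$. This replaces both $w_i$ and $w_j$ by $\bar w=(w_i+w_j)/2$. With $\Delta=(w_i-w_j)/2$, it changes $\Lambda$ by
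\[
H(\bar w,\bar w)-H(w_i,w_j)=H(\Delta,\Delta).
\]

For $\tau\in[0,1]$, let $A_\tau$ consist of the arrays $((1-\tau)p+\tau w_i)_{i\le n}$, where $w$ has average $p$. The set $A_\tau$ is compact and closed under the operation above, and $\ell(\tau)=\min_{A_\tau}\Lambda$ is continuous in $\tau$.

Suppose $\ell(\tau)\ge\theta$, and take a minimizer in $A_\tau$ with the least value of $\sum_i\|w_i\|^2$. Averaging two unequal vectors would lower that sum without raising $\Lambda$. So all its vectors equal $p$, and $\ell(\tau)=\Lambda_0$. Hence $\ell$ takes no value in $[\theta,\Lambda_0)$. Since $\ell(0)=\Lambda_0$, continuity gives $\ell(1)=\Lambda_0$.
\end{proof}

Pairwise averaging goes back at least to Hoeffding (1956), and it also appears in Egorychev's (1981) proof of the van der Waerden conjecture. Bretagnolle's comparison concerns functions $f$ for which the sign of $H(\Delta,\Delta)$ is right for every realization of $Y'$. For $f=1_K$ this is false. The sign has to emerge from averaging over $Y'$, which is the subject of the next section.

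\section{A discrete Ehrhard inequality}\label{sec:ehrhard}

A set $K$ of nonnegative integer vectors with a common total is \emph{M-convex} if it has the following exchange property: whenever $\beta,\beta'\in K$ and $\beta_s>\beta'_s$, there is a $t$ with $\beta_t<\beta'_t$ and $\beta-\delta_s+\delta_t\in K$.

\begin{lemma}\label{lem:mconvex}
A set of count vectors with a fixed total, defined by upper and lower bounds on partial sums, is M-convex.
\end{lemma}

We use the following facts from Br\"and\'en and Huh (2020, Section~2 and Theorem~3.10). If $K$ is M-convex, then $P_K(z)=\sum_{\beta\in K}z^\beta/\beta!$ is a Lorentzian polynomial. The Lorentzian class is closed under nonnegative linear substitutions, and under derivatives $D_w=\sum_sw(s)\partial_s$ with $w\ge0$. The Hessian of a Lorentzian quadratic has at most one positive eigenvalue.

Let $K$ be M-convex with total $m+2$. Let $Y'$ count $m$ independent observations with laws $w_1,\dots,w_m$, and put
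\begin{equation}\label{eq:kernel}
H_{st}=\P(Y'+\delta_s+\delta_t\in K).
\end{equation}
This matrix is the Hessian of $D_{w_1}\cdots D_{w_m}P_K$, so it has at most one positive eigenvalue. That alone does not make it conditionally negative, because the positive direction may have total mass zero. We rule this out when $Y'$ is likely to leave room for two more points.

Fix a finite nonempty set $\W$ of probability vectors that contains every $w_i$ other than point masses. Define the \emph{slack}
\[
c=\E\,\sigma(Y'),\qquad \sigma(\beta)=\min_{s}\,\min_{w\in\W}\,\sum_tw(t)\,1_K(\beta+\delta_s+\delta_t).
\]
In particular, $c\ge\P(Y'+\delta_s+\delta_t\in K\text{ for all }s,t)$.

Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and set
\[
\psi(z)=z\Phi(z)+\phi(z)=\int_{-\infty}^z\Phi,\qquad \gamma(\Phi(z))=\frac{z}{\psi(z)}.
\]
Differentiating gives $\gamma'(\Phi(z))=\psi(z)^{-2}$, and $\gamma$ is an increasing bijection from $(0,1)$ to $(-\infty,1)$ with $\gamma(1/2)=0$. We put $\gamma(0)=-\infty$ and $\gamma(1)=1$, and read a fraction with infinite denominator as zero.

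\begin{thm}\label{thm:ehrhard}
If $c>0$, there is a vector $\nu$ with $H\nu=\one$ and $\langle\nu,\one\rangle\ge\gamma(c)$. If $c\ge1/2$, then $H$ is conditionally negative.
\end{thm}

The proof reveals one observation at a time. It is modeled on the trickle-down and Bochner arguments for log-concavity (Oppenheim, 2018; Anari et al., 2019; Shenfeld and van Handel, 2019). The use of a Gaussian profile as an induction hypothesis is in the spirit of Bobkov (1997). We need two lemmas, both proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:linear}
Let $H$ be symmetric with at most one positive eigenvalue, and let $w$ be a probability vector with $g=H(w,w)>0$. Suppose either that $\kappa=-\infty$, or that $\kappa<1/g$ and some $\nu$ satisfies $H\nu=\one$ and $\langle\nu,\one\rangle\ge\kappa$. Then for all $v$,
\begin{equation}\label{eq:linear}
H(v,v)\le\frac{H(v,w)^2}{g}-\frac{\big(H(v,w)/g-\langle v,\one\rangle\big)^2}{1/g-\kappa}.
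\end{equation}
\end{lemma}

\begin{lemma}\label{lem:scalar}
For $u\in(0,1)$, $y\in[0,1)$ and $\max(u,y)\le g\le1$,
\[
\gamma(u)-\frac1g+\frac{(1/g-\gamma(u))^2}{1/g-\gamma(y)}\;\ge\;\gamma'(u)\,(y-u).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ehrhard}]
The second claim follows from the first: apply \eqref{eq:linear} with $\kappa=0$ and any $w\in\W$, noting that $H(w,w)\ge c>0$. We prove the first claim by induction on the number of $w_i$ that are not point masses, keeping $K$ and $\W$ fixed.

\emph{Base case.} Here $Y'=\beta$ is deterministic. The entries of $H$ are $0$ or $1$, and no row vanishes because $\sigma(\beta)>0$. We claim that
\begin{equation}\label{eq:base}
H_{ss'}=1\quad\Longrightarrow\quad H_{ts}=1\text{ or }H_{ts'}=1,\quad\text{for every }t.
\end{equation}
Choose $t'$ with $H_{tt'}=1$. If $t'\in\{s,s'\}$ we are done. Otherwise, \eqref{eq:base} is the exchange property for $\beta+\delta_t+\delta_{t'}$ and $\beta+\delta_s+\delta_{s'}$ at the coordinate $t'$.

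If some $H_{ss}=1$, then \eqref{eq:base} shows that $\nu=\delta_s$ works. If not, \eqref{eq:base} shows that $H_{st}=0$ is an equivalence relation, with $\ell\ge2$ classes. Let $\nu$ put mass $1/(\ell-1)$ on one member of each class. Then $H\nu=\one$ and $\langle\nu,\one\rangle>1\ge\gamma(c)$.

\emph{Induction step.} Suppose $w=w_m$ is not a point mass, so that $w\in\W$. For $r$ in the support of $w$, let $H^r$ and $c_r$ be the matrix and the slack obtained on replacing $w_m$ by $\delta_r$. Then
\[
H=\sum_rw(r)H^r,\qquad c=\sum_rw(r)c_r,\qquad H^rw=H\delta_r .
\]
The last identity holds because the $s$th entry of either side is the probability that $K$ contains the counts of the first $m-1$ observations, one draw from $w$, and two points at $r$ and $s$.

Put $g_r=H^r(w,w)=(Hw)_r\le1$. By the definition of slack, every entry of $H^rw$ is at least $c_r$, and every entry of $Hw$ is at least $c$. Hence
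\begin{equation}\label{eq:gr}
g_r\ge\max(c,c_r)>0 .
\end{equation}

If some $c_r=1$, then $H\delta_r=H^rw=\one$ and $\nu=\delta_r$ works. So assume that all $c_r<1$. The induction hypothesis lets us apply Lemma~\ref{lem:linear} to each $H^r$ with $\kappa=\gamma(c_r)$. Since $H^r(v,w)=(Hv)_r$, averaging over $r$ gives
\begin{equation}\label{eq:trickle}
H(v,v)\le\sum_rw(r)\left[\frac{(Hv)_r^2}{g_r}-\frac{\big((Hv)_r/g_r-\langle v,\one\rangle\big)^2}{1/g_r-\gamma(c_r)}\right].
\end{equation}

Some $c_r$ is positive, so \eqref{eq:trickle} shows that $Hv=0$ forces $\langle v,\one\rangle=0$. As $H$ is symmetric, $H\nu=\one$ therefore has a solution. Let $\mu=\langle\nu,\one\rangle=H(\nu,\nu)$. Taking $v=\nu$ in \eqref{eq:trickle},
\begin{equation}\label{eq:mu}
\sum_rw(r)\left[\mu-\frac1{g_r}+\frac{(1/g_r-\mu)^2}{1/g_r-\gamma(c_r)}\right]\le0 .
\end{equation}
If $\mu<\gamma(c)$, then $\mu=\gamma(u)$ for some $u\in(0,c)$. By \eqref{eq:gr} and Lemma~\ref{lem:scalar}, the left side of \eqref{eq:mu} would be at least $\gamma'(u)(c-u)>0$. Hence $\mu\ge\gamma(c)$.
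\end{proof}

\begin{remark}
If $c$ and $g$ both equal $\Phi(z)$, then \eqref{eq:linear} with $\kappa=\gamma(c)$ and $\langle v,\one\rangle=0$ reads $H(v,v)\le-\{z/\phi(z)\}H(v,w)^2$. This is the differential inequality for a probability whose $\Phi^{-1}$-transform is concave. Ehrhard (1983) proved that concavity for the Gaussian measure of convex sets.
\end{remark}

\section{Bounding the slack}\label{sec:slack}

Take $\W=\{w_1,\dots,w_n\}$. By Lemma~\ref{lem:avg} with $\theta=-\infty$ and Theorem~\ref{thm:ehrhard},
\begin{equation}\label{eq:criterion}
\text{a band is conservative if $c\ge\tfrac12$ for every balanced sample and every deleted pair.}
\end{equation}
So a crude bound on one probability yields an exact bound on another.

\subsection{Kolmogorov--Smirnov bands}

Here the crude bound is Bretagnolle's. For completeness, Appendix~\ref{app} proves the form we need.

\begin{lemma}[Bretagnolle, 1981]\label{lem:bret}
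For any number of independent observations and any $y\ge0$, $\E(Z^\pm-y)_+\le\E_0(Z^+-y)_+$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ks}]
Since $n\hat F=N\circ\bar F$, it suffices to treat balanced samples. The case $n=2$ is trivial because $Z\le2$. Otherwise, delete two observations, and let $N'$ be the counting function of the remaining $m=n-2$. Let $Z_m^\pm=\sup_t\{\pm(N'(t)-\E N'(t))\}$ be their KS statistics.

Massart (1990) proved that $\P_0(Z_m^+>\lambda\sqrt m)\le e^{-2\lambda^2}$ whenever $e^{-2\lambda^2}\le1/2$, which includes all $\lambda\ge0.6$. For $0.6\le\lambda_0<\lambda$, Markov's inequality and Lemma~\ref{lem:bret} give
\[
\P(Z_m^\pm>\lambda\sqrt m)\le\frac{1}{\lambda-\lambda_0}\int_{\lambda_0}^\infty e^{-2u^2}du=\frac{\sqrt{\pi/2}\;\Phi(-2\lambda_0)}{\lambda-\lambda_0}.
\]
At $(\lambda_0,\lambda)=(0.6,0.89)$ this is less than $0.1443/0.29<1/2$. At $(0.83,1.08)$ it is less than $0.0608/0.25<1/4$.

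Now add any two points, obtaining a counting function $\tilde N$ with $N'\le\tilde N\le N'+2$. We have $nt-2\le\E N'(t)\le nt$. So $Z_m^+\le x-2$ implies $\tilde N(t)\le nt+x$ for all $t$, and $Z_m^-\le x-2$ implies $\tilde N(t)\ge nt-x$ for all $t$. In the stated ranges of $x$, this gives $c\ge1/2$ for the one-sided and the two-sided bands, and \eqref{eq:criterion} applies.
\end{proof}

\subsection{Bands of arbitrary shape}

For a general band, the crude bound comes from Theorem~\ref{thm:ehrhard} itself, applied to a randomly tightened band.

\begin{lemma}\label{lem:smooth}
For each $\eta\in(0,1/8]$ there is an integer $L$, with $1/\eta\le L\le C\eta^{-6}$, for which the following holds. For any $n$ and $(a_j)$, let
\[
E_r=\{N(a_j)\ge j-r\textnormal{ for some }j\textnormal{ with }L\le j\le n+1-L\}.
\]
If $\P_0(E_0)\le1/2-\eta$, then $\P(E_2)\le\P_0(E_0)+\eta$ for every balanced sample.
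\end{lemma}

\begin{proof}
Put $\epsilon=\eta/3$, $M=\lceil4/\epsilon^2\rceil$ and $L=M+\lceil M^2/\epsilon^2\rceil$. We may assume $n+1\ge2L$, as the events are otherwise empty. The events $E_r$ increase with $r$.

We first bound the i.i.d.\ probability. Under $\P_0$, the spacings of $(U_{(j-r)})_{L\le j\le n+1-L}$ are Dirichlet$(L-r,1,\dots,1,L+r)$. The likelihood ratio of Gamma$(s+1)$ to Gamma$(s)$ is $x/s$, so their total variation distance is at most $1/(2\sqrt s)$. Writing Dirichlet vectors as normalized Gamma vectors, we get
\begin{equation}\label{eq:shift}
\P_0(E_M)\le\P_0(E_0)+M/\sqrt{L-M}\le\P_0(E_0)+\epsilon<\tfrac12-\epsilon .
\end{equation}

Next, adjoin one new cell at the far left and one at the far right. Add $M$ auxiliary independent observations, each falling in either new cell with probability $1/2$, and include their law in $\W$. The left cell receives $\xi\sim\text{Binomial}(M,1/2)$ of them. Let $K$ require that the left cell and the cells below $a_j$ hold at most $j-1$ points in total, for $L\le j\le n+1-L$. By Lemma~\ref{lem:mconvex}, $K$ is M-convex.

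Let $f(Y)$ be the conditional probability, given the original counts $Y$, that the enlarged sample lies in $K$. Then $\Lambda=1-\P(E_\xi)$. The kernel of any pair of original observations has the form \eqref{eq:kernel}, with slack $c\ge1-\P(E_{\xi+2})$. The law of $\xi$ is unimodal with largest atom at most $M^{-1/2}$, so $\xi$ and $\xi+2$ are within $2M^{-1/2}\le\epsilon$ in total variation. Therefore
\begin{equation}\label{eq:tv}
\P(E_{\xi+2})\le\P(E_\xi)+\epsilon,
\end{equation}
and $c\ge\Lambda-\epsilon$.

By Theorem~\ref{thm:ehrhard}, all kernels are conditionally negative whenever $\Lambda\ge\theta=1/2+\epsilon$. By \eqref{eq:shift}, $\Lambda_0>\theta$. Lemma~\ref{lem:avg} now gives $\P(E_\xi)\le\P_0(E_\xi)\le\P_0(E_M)$. Combining this with \eqref{eq:shift} and \eqref{eq:tv}, we conclude that $\P(E_2)\le\P(E_{\xi+2})\le\P_0(E_0)+2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
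The $\alpha_k$ are nondecreasing by definition. Section~\ref{app:counter} proves that $\alpha_0=0$, the upper bound on $\alpha_k$, and the necessity of $a_1=0$ and $b_n=1$. We prove the rest here.

Consider a band with margin $1$ and a balanced sample. Let $G$ be the event that
\[
N(a_j)\le(j-3)_+\quad\text{and}\quad n-N(b_{n+1-j})\le(j-3)_+\qquad\text{for all }j.
\]
On $G$, delete any two observations, and add one point in an arbitrary cell and one point in $(a_2,b_{n-1})$. The resulting sample satisfies \eqref{eq:counts}. Each $U_i$ has density at most $n$, so
\begin{equation}\label{eq:cG}
1-c\le\P(G^c)+na_2+n(1-b_{n-1}).
\end{equation}

Take $\eta$ and $L$ from Lemma~\ref{lem:smooth}, and suppose that $n\ge L$ and $\alpha^-\le1/2-\eta$. If the first family of inequalities in $G$ fails, then one of three things happens:
\begin{itemize}
\item $N(a_L)\ge1$, which has probability at most $na_L$;
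\item $E_2$ occurs, which has probability at most $\alpha^-+\eta$;
\item $n-N(a_n)\le L$, which has probability at most $2^L\,\E\,2^{-(n-N(a_n))}\le2^Le^{-n(1-a_n)/2}$.
\end{itemize}
The lower boundary therefore contributes at most
\begin{equation}\label{eq:side}
\alpha^-+\eta+2na_L+2^Le^{-n(1-a_n)/2}
\end{equation}
to \eqref{eq:cG}. The upper boundary is handled by reflecting $[0,1]$.

\emph{Large margin.} If the band has margin $k\ge4L$, then $a_L=0$ and the last term in \eqref{eq:side} is at most $e^{-L}\le\eta$. So any level up to $1/2-4\eta$ gives $c\ge1/2$, and $\alpha_k\ge1/2-4\eta$ by \eqref{eq:criterion}. Since $L=O(\eta^{-6})$, this proves the lower bound on $\alpha_k$.

\emph{Margin one.} Fix $\eta=0.1$ and its $L$. Fix an integer $\lambda\ge L$ with $2^Le^{-\lambda/2}\le0.05$. Let the level be at most $\alpha$, and note that $a_n^n\le\alpha$.

Suppose first that $n\ge2\lambda$. If $n(1-a_n)<\lambda$, then $\alpha\ge(1-\lambda/n)^n\ge4^{-\lambda}$. If $na_L>0.01$, then
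\[
\alpha\ge\P(\text{Binomial}(n,0.01/n)=L)\ge0.99\,(0.01/L)^L.
\]
Take $\alpha\le0.1$ below both of these constants. Then \eqref{eq:side} is at most $\alpha^-+0.17$, and $1-c\le0.44$.

Suppose instead that $n<2\lambda$. The event $G$ holds if no observation lies below $a_n$ or above $b_1$. Then \eqref{eq:cG} gives
\[
1-c\le2na_n+2n(1-b_1)\le8\lambda\,\alpha^{1/(2\lambda)},
\]
which is at most $1/2$ for small $\alpha$. Hence $\alpha_1>0$.

Finally, a level below $1/4\le(1-1/n)^n$ forces $a_n\le1-1/n$ and $b_1\ge1/n$. Such a band has margin $1$ as soon as $a_1=0$ and $b_n=1$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Example 1: Confidence bounds for the frequentist lfdr}

Consider independent $p$-values with uniform nulls, a null proportion $\bar\pi_0$, and a nonincreasing average density $\bar f$. The frequentist lfdr of Xiang et al.\ (2025) is $\bar\pi_0/\bar f(t)$, which is at most $(u-t)/(\bar F(u)-\bar F(t))$ for $u>t$. Let $x$ be the exact two-sided KS critical value for error probability $\alpha$, and suppose it lies in the range of Theorem~\ref{thm:ks}. With probability at least $1-\alpha$,
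\[
\textnormal{lfdr}(t)\le\frac{u-t}{\big(\hat F(u)-\hat F(t)-2x/n\big)_+}\qquad\text{for all }0\le t<u\le1,
\]
whatever the individual alternative distributions are.

\subsection{Example 2: False discovery envelopes}

When independent null $p$-values have different known laws $F_i$, as with discrete tests, one wants to bound the number of them below $t$ by $\sum_iF_i(t)+x$ for all $t$ at once. P\'erier et al.\ (2026) obtain such an envelope from \eqref{eq:bret}, which amounts to using the i.i.d.\ bound at level $\alpha/e$. In the range of Theorem~\ref{thm:ks}, the exact i.i.d.\ critical value at level $\alpha$ suffices. No smaller value is valid for all $(F_i)$, since identical continuous laws attain it.

\section{Discussion}\label{sec:disc}

A random label turns one observation from a heterogeneous population into a draw from the average distribution. Our results say when the whole sample may be treated as i.i.d.\ from that distribution with no loss of coverage. Two questions remain open.

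\begin{itemize}
\item \textbf{Exact thresholds.} Is $\alpha_k=\P(\text{Poisson}(k)>k)$ for every $k$? The case $k=1$ would give $\alpha_1=1-2/e$, and would cover the KS test at conventional levels for every sample size.
\item \textbf{Negative dependence.} Counts of a determinantal point process are distributed as sums of independent Bernoulli variables, so Hoeffding's pointwise comparison applies to them. We do not know whether ours does, since Lemma~\ref{lem:avg} relies on independence.
\end{itemize}

\appendix
\section{Proofs of technical results}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:mconvex}]
Let $\beta,\beta'\in K$ have partial sums $B_r,B'_r$, and let $\beta_s>\beta'_s$. Then $B_s>B'_s$ or $B_{s-1}<B'_{s-1}$. In the first case, let $t>s$ be the first index with $B_t\le B'_t$, which exists because the totals agree. Then $\beta_t<\beta'_t$. Moving one unit from $s$ to $t$ lowers $B_s,\dots,B_{t-1}$ by one. Each new partial sum lies between $B'_r$ and $B_r$, so the new vector is in $K$. The second case follows by reversing the order of the cells.
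\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Since $H$ has at most one positive eigenvalue and $H(w,w)>0$, it is negative semidefinite on $\{v:H(v,w)=0\}$. So the form
\[
R(u,v)=H(u,w)H(v,w)/g-H(u,v)
\]
is positive semidefinite, which is the claim for $\kappa=-\infty$. Otherwise $H(\nu,w)=1$, so
\[
R(v,\nu)=H(v,w)/g-\langle v,\one\rangle,\qquad R(\nu,\nu)=1/g-\langle\nu,\one\rangle\le1/g-\kappa .
\]
The Cauchy--Schwarz inequality gives $R(v,\nu)^2\le R(v,v)(1/g-\kappa)$, which is \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scalar}]
The case $y=0$ follows by letting $y\downarrow0$, and both sides vanish at $y=u$. Otherwise put $D=\gamma(y)-\gamma(u)$. The left side equals
\begin{equation}\label{eq:psi}
D+\frac{D^2}{1/g-\gamma(y)}=D\,\frac{1-g\gamma(u)}{1-g\gamma(y)}.
\end{equation}
The first expression increases with $g$, so we may take $g=\max(u,y)$.

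Write $\{u,y\}=\{\Phi(a),\Phi(b)\}$ with $a<b$, so that $g=\Phi(b)$. Define the positive numbers
\[
P=\int_a^b\phi(x)\,dx,\qquad Q=\int_a^b(x-a)\phi(x)\,dx,\qquad V=\int_a^b(x-a)(b-x)\phi(x)\,dx .
\]
Integration by parts gives $Q=\phi(a)-\phi(b)-aP$ and $P+V=b\phi(a)-a\phi(b)-abP$. It follows that
\[
\gamma(\Phi(b))-\gamma(\Phi(a))=\frac{P+V}{\psi(a)\psi(b)},\quad
1-g\gamma(\Phi(a))=\frac{\phi(b)+Q}{\psi(a)},\quad
1-g\gamma(\Phi(b))=\frac{\phi(b)}{\psi(b)} .
\]

If $u=\Phi(a)$, then \eqref{eq:psi} equals
\[
\frac{P+V}{\psi(a)^2}\cdot\frac{\phi(b)+Q}{\phi(b)}\ge\frac{P}{\psi(a)^2}=\gamma'(u)(y-u).
\]

If $u=\Phi(b)$, then \eqref{eq:psi} equals
\[
-\frac{P+V}{\psi(b)^2}\cdot\frac{\phi(b)}{\phi(b)+Q},
\]
and this is at least $-P/\psi(b)^2=\gamma'(u)(y-u)$ exactly when $V\phi(b)\le PQ$. To prove the latter, note that $x-a$ increases and $b-x$ decreases. Chebyshev's covariance inequality gives
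\[
PV\le Q\int_a^b(b-x)\phi(x)\,dx=Q\int_a^b\{\Phi(x)-\Phi(a)\}\,dx .
\]
The ratio $\{\Phi(x)-\Phi(a)\}/\phi(x)=\int_0^{x-a}e^{xv-v^2/2}\,dv$ increases with $x$, so it is at most $P/\phi(b)$ on $[a,b]$. The last integral is therefore at most $P^2/\phi(b)$, and $V\phi(b)\le PQ$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bret}]
It suffices to treat $Z^+$ for a balanced sample of size $m\ge2$. For $v>0$, put $t_j=(j-v)/m$ for $v<j\le m$, and cut $[0,1]$ at these points. Since $Z^+=\max_j(j-mU_{(j)})$, almost surely
\[
\sum_{i\ge0}1\{Z^+>v+i\}=J\coloneqq\max\Big\{0,\;\max_j\,(N(t_j)-j+1)\Big\}.
\]

Fix all but two observations, and let $N'$ and $J'$ be the values of $N$ and $J$ computed from the fixed ones. Let $M(s)$ be the maximum of $N'(t_j)-j+1$ over those $j$ for which cell $s$ lies below $t_j$, with $\max\emptyset=-\infty$. Then $M$ is nonincreasing and $M\le J'$. Placing the free observations in cells $s\le t$ gives
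\[
J=\max\{J',\,M(s)+1,\,M(t)+2\}=J'+1_A(s)+1_A(t)+1_B(s)1_B(t),
\]
where $A=\{M=J'\}$ and $B=\{M=J'-1\}$.

On a vector $\Delta$ of total mass zero, the quadratic form of this matrix is $(\sum_{s\in B}\Delta_s)^2\ge0$. Lemma~\ref{lem:avg}, with $f=-J$ and $\theta=-\infty$, yields $\E J\le\E_0J$. Integrating over $v\in(y,y+1)$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recenter}]
We use the capacity bound of Gurvits (2009): a strongly log-concave homogeneous polynomial $q$ of degree $n$ in $n$ variables satisfies
\[
\partial_1\cdots\partial_nq\ge\frac{n!}{n^n}\,\inf\Big\{q(y):y>0,\ \prod_iy_i=1\Big\}.
\]
Lorentzian polynomials are strongly log-concave (Br\"and\'en and Huh, 2020, Section~2). We bound the infimum by the standard entropy argument for capacities.

Let $K$ and $p$ belong to the original band, and put $p'=\E_0[Y/n\mid\B]$. The recentered band has cells of lengths $p'$ and the same set $K$. Cells with $p'_s=0$ are empty for every vector in $K$, and we omit them from the sums below. Let $w$ be an array with average $p'$, and put
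\[
v_y=\frac1n\sum_iy_iw_i,\qquad q(y)=n!\,P_K(v_y).
\]
Then $q$ is Lorentzian, and $\partial_1\cdots\partial_nq=(n!/n^n)\,\P(Y\in K)$. So it suffices to show that $q(y)\ge1-\alpha$ when $\prod_iy_i=1$.

By Jensen's inequality and $\sum_sp'_s\log(p'_s/p_s)\ge0$,
\[
q(y)=(1-\alpha)\,\E_0\Big[\prod_s\big(v_y(s)/p_s\big)^{Y_s}\Bigm|\B\Big]\ge(1-\alpha)\exp\Big\{n\sum_sp'_s\log\frac{v_y(s)}{p'_s}\Big\}.
\]
Let $\pi(i\mid s)=w_i(s)/(np'_s)$. This is the probability that an observation found in cell $s$ carries label $i$, the ratio on which the frequentist lfdr is built. Since $v_y(s)/p'_s=\sum_i\pi(i\mid s)y_i$, concavity of the logarithm shows that the exponent is at least
\[
n\sum_sp'_s\sum_i\pi(i\mid s)\log y_i=\sum_i\log y_i=0 .
\]

Finally, $T(t)-t=\textnormal{Cov}_0(N(t)/n,1_\B)/(1-\alpha)$, and the Cauchy--Schwarz inequality gives the bound on the displacement.
\end{proof}

\subsection{Counterexamples}\label{app:counter}

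\noindent\textbf{Bands that one observation can violate.} Suppose $a_1>0$ and $\P_0(\B)>0$. Give $U_1$ and $U_2$ the densities $1\pm(1_{[0,a_1)}-a_1)$, and let the other observations be uniform. This sample is balanced. On $\B$, its likelihood ratio with respect to $\P_0$ is $1-a_1^2$, so $\P(\B)<\P_0(\B)$. The case $b_n<1$ is symmetric. Such bands exist at arbitrarily small levels, so $\alpha_0=0$.

\medskip\noindent\textbf{The upper bound on $\alpha_k$.} Fix $\lambda>k\ge1$. The band $\{N(\lambda/n)\le k\}$ has margin $k$ for large $n$, and its level tends to $\P(\text{Poisson}(\lambda)>k)$. Let two observations fall below $\lambda/n$ with probabilities $\lambda/n\pm\epsilon$, leaving the others uniform. The coverage changes by
\[
-\epsilon^2\{\P(S=k)-\P(S=k-1)\},\qquad S\sim\text{Binomial}(n-2,\lambda/n).
\]
This is negative for large $n$, because the ratio of the two probabilities tends to $\lambda/k>1$. Letting $\lambda\downarrow k$ gives $\alpha_k\le\P(\text{Poisson}(k)>k)$. The right side is less than $1/2$ because $k$ is the unique median of Poisson$(k)$.

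\medskip\noindent\textbf{The one-sided KS test at large levels.} For even $n$, let half of the observations be uniform on $[0,1/2]$ and half on $[1/2,1]$. Then $Z^+$ is the maximum of two independent copies of the i.i.d.\ statistic for sample size $n/2$. With $\rho=e^{-2\lambda^2}$, Smirnov's limit theorem gives
\[
\P_0(Z^+>\lambda\sqrt n)\to\rho,\qquad\P(Z^+>\lambda\sqrt n)\to2\rho^2-\rho^4 .
\]
The second limit exceeds the first when $(\sqrt5-1)/2<\rho<1$.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anari, N., Liu, K., Oveis Gharan, S. and Vinzant, C. (2019). Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. \emph{Proceedings of STOC}.

Barber, R. F. and Samworth, R. J. (2025). False discovery rate control with compound $p$-values. arXiv:2507.21465.

Bobkov, S. G. (1997). An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. \emph{Annals of Probability} 25.

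Br\"and\'en, P. and Huh, J. (2020). Lorentzian polynomials. \emph{Annals of Mathematics} 192.

Bretagnolle, J. (1981). Statistique de Kolmogorov--Smirnov pour un \'echantillon non \'equir\'eparti. \emph{Colloques Internationaux du CNRS} 307.

Egorychev, G. P. (1981). The solution of van der Waerden's problem for permanents. \emph{Advances in Mathematics} 42.

Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Mathematica Scandinavica} 53.

Gurvits, L. (2009). On multivariate Newton-like inequalities. In \emph{Advances in Combinatorial Mathematics}. Springer.

Hoeffding, W. (1956). On the distribution of the number of successes in independent trials. \emph{Annals of Mathematical Statistics} 27.

Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Annals of Probability} 18.

Oppenheim, I. (2018). Local spectral expansion approach to high dimensional expanders, Part I: descent of spectral gaps. \emph{Discrete and Computational Geometry} 59.

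P\'erier, R., Blanchard, G., D\"ohler, S., Durand, G. and Roquain, E. (2026). Confidence envelopes for the false discoveries with heterogeneous data. arXiv:2604.11812.

Reeve, H. W. J. (2024). A short proof of the Dvoretzky--Kiefer--Wolfowitz--Massart inequality. arXiv:2403.16651.

Sen, P. K., Bhattacharyya, B. B. and Suh, M. W. (1973). Limiting behavior of the extremum of certain sample functions. \emph{Annals of Statistics} 1.

Shenfeld, Y. and van Handel, R. (2019). Mixed volumes and the Bochner method. \emph{Proceedings of the American Mathematical Society} 147.

Shorack, G. R. and Wellner, J. A. (1986). \emph{Empirical Processes with Applications to Statistics}. Wiley.

Xiang, D., Soloff, J. A. and Fithian, W. (2025). A frequentist local false discovery rate. arXiv:2502.16005.

\endgroup
\end{document}
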